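\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Th}{\mathcal{T}_h}

\begin{document}

\title{Piecewise Linear Symmetric Stresses for Linear Elasticity\\ on Generic Tetrahedral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we analyze the simplest conforming pair for three-dimensional elasticity with strongly imposed symmetry: piecewise linear stresses and piecewise constant displacements. We prove that, with no splitting and no enrichment, this pair is well-posed for generic positions of the vertices. The result covers every mesh of a convex polyhedron in which the two vertices opposite to a face are never joined by an edge, and thus all flag meshes and all four-colourable meshes. For quasi-uniform families of such meshes, we further prove uniform stability after an arbitrarily small displacement of the vertices and the splitting of an arbitrarily small fraction of the elements. On the resulting meshes, the conforming method and the lowest order mixed DG method of Wang, Wu, and Xu both approximate the stress to second order in $L^2$.
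\end{abstract}

\section{Introduction}

In this paper, we consider lowest order mixed methods for the problem
\begin{equation}\label{eq:elas}
\mathcal A\sigma=\varepsilon(u),\quad \dv\sigma=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^3$ is a convex polyhedron, the stress $\sigma$ takes values in the space $\mathbb S$ of symmetric matrices, $\varepsilon(u)$ is the symmetric gradient of the displacement, and the compliance tensor $\mathcal A$ is bounded and uniformly positive definite.

Conforming elements for \eqref{eq:elas} on unsplit simplices have high degree. Arnold and Winther \cite{AW} found the first one in the plane. On tetrahedra, the elements of Arnold, Awanou, and Winther \cite{AAW} and of Hu and Zhang \cite{HZ,Hu} contain quartic stresses. Hu, Ma, and Sun reached degree three under mesh conditions \cite{HMS1}, and degree two on macro-element meshes \cite{HMS2}. Linear stresses are available when every element is split. This goes back to Johnson and Mercier \cite{JM} and K\v r\'\i\v zek \cite{Kr}; see also \cite{GGL,CH}. Without splitting, equilibrium elements of low degree may have spurious kinematic modes \cite{MA}.

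Discontinuous Galerkin (DG) methods avoid these modes. Wang, Wu, and Xu \cite{WWX} proved that a mixed DG method with stresses of degree $k+1$ and displacements of degree $k$ is stable for every $k\ge0$. Their optimal $L^2$ estimate for the stress, however, goes through a conforming pair and needs $k\ge3$ in three dimensions; see also \cite{HHMX}. For $k=0$, their computations on uniform grids show less than second order.

In the plane, divergence-free linear stresses come from $C^1$ cubic splines through the Airy function. The absence of spurious modes for generic vertices is then the theorem of Billera \cite{Bi} and Whiteley \cite{Wh}, which settled the generic form of Strang's conjecture. Special positions can behave differently \cite{Po}. That proof contracts edges until nothing is left, which cannot be done in a general tetrahedral mesh, and we know of no three-dimensional counterpart.

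We provide one under the following combinatorial condition:
\begin{equation}\tag{H}
\text{the two vertices opposite to an interior face are never joined by an edge.}
\end{equation}
It holds for flag meshes, in which mutually adjacent vertices always span a simplex. It also holds for meshes whose vertices can be properly coloured with four colours, such as Freudenthal meshes and barycentric subdivisions. It excludes interior edges of valence three.

We obtain two results. First, under (H), the divergence maps the conforming linear stresses onto the piecewise constants for generic vertex positions (Theorem \ref{thm:main}). The proof sends the vertices to infinity one after another. This reduces the problem to planar discs, where Whiteley's contraction becomes available. Second, we make the stability uniform by splitting an arbitrarily small fraction of the elements (Theorem \ref{thm:uniform}). This gives the optimal $L^2$ stress estimate for the conforming method and for the method of \cite{WWX} with $k=0$ (Theorem \ref{thm:L2}). We have not been able to remove (H).

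Section \ref{sec:scheme} presents the two schemes and the equations of a spurious mode. Section \ref{sec:generic} proves generic well-posedness, Section \ref{sec:uniform} uniform stability, and Section \ref{sec:L2} the error estimates. Section \ref{sec:end} contains concluding remarks.

\section{Mixed methods for linear elasticity problem}\label{sec:scheme}

\subsection{Notation and schemes}

Let $\Th$ be a conforming tetrahedral mesh of $\Omega$, and let $\mathcal F_h$ be its set of interior faces. We identify a simplex with its set of vertices. The vertex $a$ has position $x_a$, and $t_{ab}=x_b-x_a$. The valence of an edge is the number of elements containing it. For a skew matrix $A$, we write $A(s,t)=s\cdot At$.

Let $\Sigma_h$ be the space of discontinuous piecewise linear fields with values in $\mathbb S$, and $V_h$ the space of piecewise constant vector fields. On $F\in\mathcal F_h$, $[\tau]$ is the jump of the traction $\tau n$ and $\{v\}$ is the average of $v$. Set $\Sigma_h^c=\{\tau\in\Sigma_h:[\tau]=0\}$. With penalty parameters $\gamma_F\simeq1$, define
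\begin{align*}
a_h(\sigma,\tau)&=(\mathcal A\sigma,\tau)+\sum_{F\in\mathcal F_h}\gamma_Fh_F^{-1}\int_F[\sigma]\cdot[\tau],\\
b_h(\tau,v)&=(\dv_h\tau,v)-\sum_{F\in\mathcal F_h}\int_F[\tau]\cdot\{v\}.
\end{align*}
The mixed DG method of \cite{WWX} with $k=0$ seeks $(\sigma_h,u_h)\in\Sigma_h\times V_h$ with
\begin{equation}\label{eq:scheme}
a_h(\sigma_h,\tau)+b_h(\tau,u_h)=0,\qquad b_h(\sigma_h,v)=(f,v)\qquad\forall(\tau,v)\in\Sigma_h\times V_h .
\end{equation}
The conforming method is \eqref{eq:scheme} with $\Sigma_h^c$ in place of $\Sigma_h$, and its solution is denoted by $(\sigma_h^c,u_h^c)$. It is well-posed if and only if $\dv\Sigma_h^c=V_h$.

\begin{theorem}\label{thm:main}
Let $\Th$ satisfy {\rm(H)}. There is a nonzero polynomial $P$ in the vertex coordinates such that, on every mesh with the connectivity of $\Th$ and with $P(x)\ne0$, the map
\begin{equation}\label{eq:map}
\Sigma_h\to V_h\times\prod_{F\in\mathcal F_h}\mathcal P_1(F;\R^3),\qquad\tau\mapsto(\dv_h\tau,[\tau]),
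\end{equation}
is onto. In particular, $\dv\Sigma_h^c=V_h$, and the divergence-free subspace of $\Sigma_h^c$ has dimension $21\,\#\Th-9\,\#\mathcal F_h$.
\end{theorem}

\subsection{Spurious modes}

Attach a vector $v_K$ to each element $K$, and a skew matrix $A_K^a$ to each vertex $a\in K$. For the face $F=K\setminus k$ and $a\in F$, put
\[
w^a_F=v_K+A^a_Kt_{ak}.
\]
Consider the linear system
\begin{equation}\label{eq:dual}
w_F^a\text{ has the same value from both sides if }F\in\mathcal F_h,\qquad w_F^a=0\text{ if }F\subset\partial\Omega .
\end{equation}

\begin{lemma}\label{lem:dual}
If \eqref{eq:dual} has only the zero solution, then \eqref{eq:map} is onto.
\end{lemma}
\begin{proof}
Let $(v,-\widehat w)$ be orthogonal to the range, and set $\widehat w=0$ on $\partial\Omega$. Then $\int_{\partial K}\tau n\cdot(v_K-\widehat w)=0$ for all $\tau\in\mathcal P_1(K;\mathbb S)$. Take $\tau=\lambda_aS$, where $\lambda_a$ is a barycentric coordinate and $S\in\mathbb S$, and put $w_F^a=\int_F\lambda_a\widehat w/\int_F\lambda_a$. We find that
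\[
A_K^a=\sum_{k\ne a}(w^a_{K\setminus k}-v_K)\otimes\nabla\lambda_k
\]
is skew. Since $A^a_Kt_{ak}=w^a_{K\setminus k}-v_K$, we have a solution of \eqref{eq:dual}. Hence $v=0$ and $\widehat w=0$.
\end{proof}

Fix an edge $ac$. For a face $F=\{a,c,y\}$, let $U_F^a=w_F^a\cdot t_{ay}$ and $D_F=U^a_F-U^c_F$. If $F$ and $F'=\{a,c,y'\}$ are faces of $K$, skew-symmetry gives
\begin{equation}\label{eq:corner}
U^a_F+U^a_{F'}=v_K\cdot(t_{ay}+t_{ay'}),\qquad D_F+D_{F'}=2v_K\cdot t_{ac}.
\end{equation}

\section{Well-posedness on generic meshes}\label{sec:generic}

All systems in this section are linear and homogeneous, and their coefficients are polynomials in parameters that range over a linear space. A property holds \emph{generically} if it holds off the zero set of a nonzero polynomial. The solution space is smallest for generic parameters. To bound its generic dimension, we may therefore choose the parameters as we like, even if they no longer describe a mesh. Before making such a choice, we may add any equation that is satisfied by all solutions for generic parameters.

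\subsection{Truncated systems}

Number the vertices $1,\dots,N$ by increasing values of a linear function that takes distinct values at the vertices of the given mesh. At stage $j$, an element is \emph{live} if all its vertices are at most $j$, and \emph{dead} otherwise. A face is \emph{exposed} if it belongs to exactly one live element. Its \emph{label} is the opposite vertex of the dead element behind it, or the face itself if it lies on $\partial\Omega$. Each label carries a \emph{direction} in $\R^3$, which is a free parameter. We write $\xi_F$ for the direction of the label of $F$.

The system $(S_j)$ has the unknowns $v_K,A_K^a$ of the live elements and the following equations.
\begin{itemize}
\item[(S1)] $w_F^a$ has the same value from both sides of a face between live elements.
\item[(S2)] $w_F^a\cdot\xi_F=0$ on exposed faces.
\item[(S3)] Let $m$ consecutive dead elements around an edge $ac$ lie between exposed faces $F$ and $F'$. Then $D_F=(-1)^mD_{F'}$. If $m=2$, also $U_F^a=U_{F'}^a$ and $U^c_F=U^c_{F'}$. If $ac\subset\partial\Omega$, then $D_F=0$ on the first and last exposed faces around it.
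\end{itemize}

\begin{proposition}\label{prop:stage}
Generically, $(S_j)$ has only the zero solution.
\end{proposition}

Every solution of \eqref{eq:dual} solves $(S_N)$. So Theorem \ref{thm:main} follows from Proposition \ref{prop:stage} and Lemma \ref{lem:dual}. We prove the proposition by induction on $j$, starting from the stages without live elements.

Fix the vertex $z=j$. The live elements containing $z$ have the form $z\cup T$ with $T$ a triangle, and we call them \emph{top elements}. We group the triangles $T$ into \emph{components}, connected through common edges.

\begin{lemma}\label{lem:top}
Each component is a triangulated disc. The incidence graph between components and vertices has no cycle.
\end{lemma}
\begin{proof}
Project the link of $z$ in the given mesh to the unit sphere about $x_z$, and let $L$ be the union of the triangles $T$. Then $L$ misses the upper hemisphere. A point of the link outside $L$ lies in a triangle with a vertex higher than $z$, and can be moved to that vertex without meeting $L$. If $z\in\partial\Omega$, the directions that leave $\Omega$ form a connected set by convexity, and this set meets the upper hemisphere unless $L$ is empty. Thus the complement of $L$ is connected.

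A hole, a pinched vertex or a cycle of components would give a simple closed curve in $L$ with points of the complement on both sides. This is impossible.
\end{proof}

\subsection{The system on a disc}

Let $C$ be a component, and fix a vector $e\ne0$, which we call vertical. A boundary edge $E$ of $C$ takes the label and the direction $\xi_E$ of the exposed face $z\cup E$. For a triangle $T$, let $\beta_T=\xi_T$ if $T$ is exposed. Otherwise let $\beta_T$ be a new free vector. By (H), the label of $T$ is not a vertex adjacent to $z$. Hence \emph{the vectors $\beta_T$ are parameters different from the directions $\xi_E$}.

An edge of $C$ is \emph{loose} if it is an interior edge of $\Th$ of even valence and all live elements containing it contain $z$. Otherwise it is \emph{tied}.

The unknowns on $C$ are vectors $v_T$ and skew matrices $A_T^y$, $y\in T$. For the edge $E=T\setminus k$ and $y\in E$, put $w^y_E=v_T+A_T^yt_{yk}$ and $M_E^y=A_T^y(e,t_{yk})$. The equations are as follows.
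\begin{itemize}
\item[(C1)] $v_T\cdot e$ has the same value $g$ for all $T$. Thus $w_E^y\cdot e=g+M_E^y$.
\item[(C2)] $w_E^y$ agrees across interior edges, and $w_E^y\cdot\xi_E=0$ on boundary edges.
\item[(C3)] $A_T^y(\beta_T,e)=0$.
\item[(C4)] On a tied edge $E=yy'$, $M_E^y=M_E^{y'}$. On a loose edge, $v_T\cdot t_{yy'}$ agrees across $E$ if $E$ is interior to $C$, and vanishes otherwise.
\item[(C5)] If the boundary edges $yy'$ and $yy''$ have the same label, then $w^y_{yy'}\cdot t_{yy'}=w^y_{yy''}\cdot t_{yy''}$.
\end{itemize}
We call $C$ \emph{exceptional} if it is a single triangle with three loose edges.

\begin{proposition}\label{prop:disc}
If $C$ is not exceptional, then {\rm(C1)--(C5)} generically have only the zero solution.
\end{proposition}

We prove this in Sections \ref{sec:tied} and \ref{sec:loose}, after some preparation.

\paragraph{One triangle.}
Let $T=\{1,2,3\}$, let edge $i$ be opposite to vertex $i$, and suppose that $w\cdot\xi_i=0$ at both ends of each edge $i$. Write
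\[
\xi_i=\eta_i+\kappa_ie,\qquad\eta_i=\sum_j\eta_{ij}x_j,\qquad\beta_T=\sum_jb_jx_j\ \text{ modulo }e,
\]
where $\sum_j\eta_{ij}=\sum_jb_j=0$, and put $r_i=v_T\cdot\xi_i$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, let $B^j=A^j_T(t_{jk},t_{ji})$. By (C3), $M_i^j=-b_k\mu^j$ and $M_k^j=b_i\mu^j$ for some number $\mu^j$. The two conditions at vertex $j$ read
\begin{equation}\label{eq:tri}
r_i+\eta_{ik}B^j-\kappa_ib_k\mu^j=0,\qquad r_k-\eta_{ki}B^j+\kappa_kb_i\mu^j=0 .
\end{equation}
With $\Delta_j=\kappa_ib_k\eta_{ki}-\kappa_kb_i\eta_{ik}$, which is generically nonzero, they give
\begin{equation}\label{eq:tri2}
\Delta_j\mu^j=\ell_j:=\eta_{ki}r_i+\eta_{ik}r_k,\qquad\Delta_jB^j=\kappa_kb_ir_i+\kappa_ib_kr_k .
\end{equation}
If edge $i$ is tied, then (C4) reads
\begin{equation}\label{eq:tie}
b_k\mu^j+b_j\mu^k=0 .
\end{equation}

\begin{lemma}\label{lem:interior}
Generically, {\rm(C1)--(C4)} imply $A_T^ye=0$ at every interior vertex $y$ of $C$.
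\end{lemma}
\begin{proof}
Let $t_i$ be the edge vectors at $y$ in cyclic order, and let triangle $i$ lie between $t_i$ and $t_{i+1}$. Let $M_i$ be the value of $M^y$ on edge $i$. By (C3),
\begin{equation}\label{eq:M}
M_i\det(\beta_i,t_i,e)=M_{i+1}\det(\beta_i,t_{i+1},e).
\end{equation}
Unless all $\beta_i$ are the same parameter, going around $y$ multiplies $M_i$ by a nonconstant rational function. Then all $M_i$ vanish, as claimed.

If all $\beta_i$ are the same, the triangles have a common label. The edges at $y$ then have valence four and are loose. By (H), there are at least four of them. Put $s(t)=\det(\beta,t,e)$ and $s_i=s(t_i)$, so that $M_i=m/s_i$ for some $m$. Define the linear form $\pi_i$ by $\pi_i(t_i)=\pi_i(t_{i+1})=0$ and $\pi_i(e)=1$. Define the skew matrix $A_i'$ by $A_i'e=0$ and $A_i'(t_i,t_{i+1})=1$. Then
\[
A_i=\phi_iA_i'+\frac{m}{s_is_{i+1}}(\pi_i\otimes s-s\otimes\pi_i).
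\]
Equation (C2) says $v_{i-1}+A_{i-1}t_{i-1}=v_i+A_it_{i+1}$. Its product with $t_i$ gives $\phi_i=(-1)^i\phi$, by (C4). Its sum over $i$ gives
\[
\phi\,c+m\sum_i\frac{\pi_i-\pi_{i-1}}{s_i}=0,
\]
where $c$ does not depend on the heights of the vertices. We have $\pi_i-\pi_{i-1}=l_i\,t_i\times e$. As the heights vary, $(l_i)$ runs through all solutions of $\sum_il_i\,t_i\times e=0$.

Take coordinates $(s,u)$ modulo $e$. The functions $s,u,1,u/s$ are linearly independent on four or more generic points. Hence $\sum_il_i\,t_i\times e/s_i$ runs through a plane. Generically it is not a multiple of $c$, and so $m=0$.
\end{proof}

\subsection{Two planar lemmas}

We use two reductions of a triangulated disc. An interior vertex $c'$ has a neighbour $c$ with exactly two common neighbours $y,y'$, because the edges joining nonconsecutive neighbours of $c'$ cannot cross. Identifying $c'$ with $c$ deletes two triangles and leaves a triangulated disc with the same boundary. If there is no interior vertex and more than one triangle, the disc has an \emph{ear}: a triangle $rpq$ with two boundary edges at its tip $r$.

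In the first lemma, $e=(0,0,1)$, the vertices have positions $\hat x_y\in\R^2\times\{-1\}$, and each label carries a vector $\eta\in\R^2\times\{0\}$.

\begin{lemma}\label{lem:vertical}
For $G_T\in\R$, $\omega_T\in\R^3$ and $E=T\setminus k$, put $W_E=G_Te+\omega_T\times\hat x_k$. Suppose that $W_E$ agrees across interior edges and that $W_E\cdot\eta_E=0$ on boundary edges. If all labels are equal, suppose also that $W_{yy'}\cdot\hat x_{y'}=W_{yy''}\cdot\hat x_{y''}$ for consecutive boundary edges. Then, generically, $G$ is constant and $\omega=0$.
\end{lemma}
\begin{proof}
We use induction on the number of triangles. Given an interior vertex $c'$, choose $\hat x_{c'}=\hat x_c$. On the triangle $cc'y$, the edges $cy$ and $c'y$ then carry the same $W$, and likewise for $y'$. So the other triangles solve the system on the contracted disc. After subtracting a constant from $G$, they vanish. On the two collapsed triangles, $Ge+\omega\times\hat x_c=0$ gives $G=0$, and $\omega=\alpha\hat x_c$ and $\alpha'\hat x_c$ respectively. The edge $cc'$ gives $\alpha\,\hat x_c\times\hat x_y=\alpha'\hat x_c\times\hat x_{y'}$, so $\alpha=\alpha'=0$.

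Now assume that there is no interior vertex. On an ear $rpq$, the boundary conditions are
\[
\det(\eta_{rp},\omega,\hat x_q)=\det(\eta_{rq},\omega,\hat x_p)=0 .
\]
If both labels have the vector $\eta$, then $\omega$ is a multiple of $\eta$, and $W_{pq}\cdot\eta=0$. If the labels differ, $\omega$ is a multiple of the intersection point $\hat s$ of the lines $\hat x_q+\R\eta_{rp}$ and $\hat x_p+\R\eta_{rq}$. Choosing $\hat x_r=\hat s+\eta$ with a new generic $\eta$, we again get $W_{pq}\cdot\eta=0$. In both cases $W_{pq}$ determines $G$ and $\omega$ on the ear, so the ear can be removed.

If the labels are not all equal, they remain so, and we end with one triangle. The three lines $\hat x_i+\R\eta_i$ are generically neither concurrent nor all parallel. Hence $\omega=0$.

If all labels are equal, the removal shows that $\omega_T=\alpha_T\eta$ for all $T$. The horizontal part of $W$ shows that $\alpha_T$ is a constant $\alpha$. The extra equation at the tip of an ear gives $2\alpha\det(\eta,\hat x_p,\hat x_q)=0$. So $\alpha=0$, and $G$ is constant.
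\end{proof}

In the second lemma, positions and vectors lie in $\R^2$, and $J$ is the rotation by a right angle.

\begin{lemma}\label{lem:horizontal}
For $v_T\in\R^2$, $a_T^y\in\R$ and $E=T\setminus k$, put $w_E^y=v_T+a_T^yJt_{yk}$. Suppose that $w^y_E$ agrees across interior edges and that $(w^y_E-w_E^{y'})\cdot\eta_E=0$ on each boundary edge $E=yy'$. Then, generically, $v$ is constant and $a=0$.
\end{lemma}
\begin{proof}
We may choose all $\eta_E$ equal to one vector $\eta$. Given an interior vertex, choose $x_{c'}=x_c$. On $cc'y$ we then have $w^c_{cy}=v=w^{c'}_{c'y}$ and $w^y_{cy}=w^y_{c'y}$. So the other triangles solve the contracted system, and they vanish after subtracting a constant from $v$. On the collapsed triangles this gives $v=0$ and $a^y=a^{y'}=0$. The edge $cc'$ gives the vanishing of $a^c$ and $a^{c'}$, since $t_{cy}$ and $t_{cy'}$ are independent.

For an ear, choose $x_r=x_p+\eta$. Its boundary conditions give $a^r=a^p$ and $a^q=0$. Hence $w^q_{pq}=v$ and $w^p_{pq}=v+a^pJ\eta$. These vectors determine the unknowns of the ear and satisfy the boundary condition on $pq$, so the ear can be removed.

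On a single triangle, the conditions are $a^j\,\eta\cdot Jt_{ji}=a^k\,\eta\cdot Jt_{ki}$. Going around the triangle gives $a^j=-a^j$.
\end{proof}

\subsection{Discs whose boundary edges are all tied}\label{sec:tied}

We prove Proposition \ref{prop:disc} in this case. Add the equations of Lemma \ref{lem:interior}. Then choose all vertices in a plane $\Pi$ transversal to $e$, and all $\beta_T$ equal to one vector $\beta$. Write $\xi_E=\eta_E+\kappa_Ee$ with $\eta_E$ parallel to $\Pi$ and $\kappa_E\ne0$.

By (C2) and (C4), $(w_E^y-w_E^{y'})\cdot\eta_E=0$ on the boundary. Lemma \ref{lem:horizontal} and (C1) show that $v$ is constant and that every $A_T^y$ vanishes on pairs of vectors parallel to $\Pi$. The boundary conditions become
\[
v\cdot\xi_E+\kappa_EM_E=0 .
\]

Let $\tau_1,\dots,\tau_B$ be the oriented boundary edges. By \eqref{eq:M} and (C4), $M_i=(-1)^im/\det(\beta,\tau_i,e)$ on edge $i$, with $m=0$ if $B$ is odd. Suppose that $B$ is even, so $B\ge4$. The vectors $(v\cdot\xi_i)_i$ lie in a fixed proper subspace of $\R^B$. The functions $1/\det(\beta,\tau_i,e)$ of the positions are linearly independent. Hence $m=0$ for generic positions. Thus all $A_T^y$ vanish, and $v$ is orthogonal to all $\xi_E$.

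If there are at least three labels, then $v=0$. Two labels cannot alternate along the boundary, because the link of $z$ is planar. So with two labels, (C5) applies at some vertex, gives $v\cdot t_{y'y''}=0$, and generically $v=0$. With one label, (C5) applies at every boundary vertex, and again $v=0$.

\subsection{Discs with a loose boundary edge}\label{sec:loose}

By the \emph{basic equations} on a disc with labelled boundary edges, we mean (C1)--(C3) with $g=0$. A \emph{chord} is an interior edge joining two boundary vertices.

\begin{lemma}\label{lem:peel}
Let $C'$ be a disc with more than one triangle, and let $r$ be a boundary vertex on no chord. Remove the triangles at $r$ to obtain a disc $C''$. If the two boundary edges at $r$ have the same label, give that label to the new boundary edges. Otherwise give them one new label.

Supplement the basic equations by any equations that involve only $C''$. If the system on $C''$ generically has only the zero solution, so does the system on $C'$.
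\end{lemma}
\begin{proof}
Let $y_0,\dots,y_m$ be the neighbours of $r$, and let $T_i=ry_{i-1}y_i$. The edges $y_{i-1}y_i$ are interior to $C'$.

The matrices $A_i^r$ occur only in the equations for $w^r$. Generically, these equations force $A^r_i=0$ once all $v_i$ vanish. For $m=1$ this follows from \eqref{eq:tri2}. For $m\ge2$, choose the vertices in a plane. The interior edges then show that the $A_i^r$ vanish on that plane, a boundary condition gives $M^r=0$ on one edge, and \eqref{eq:M} gives $M^r=0$ on all edges. We may therefore discard these matrices and equations.

Choose $x_r=H\zeta$ with $H$ large. Here $\zeta$ is the direction assigned to the new edges, and all remaining parameters are generic. Let $Y$ be the vector of unknowns on $C''$, and put $|v|=\max_i|v_i|$. For $y\in T_i\setminus r$, (C2) on $y_{i-1}y_i$ gives $A_i^y(H\zeta-x_y)=O(|Y|+|v|)$. Since $\zeta,\beta_i,e$ are independent, (C3) yields
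\begin{equation}\label{eq:small}
A_i^y=O(\epsilon),\qquad\epsilon=(|Y|+|v|)/H .
\end{equation}
On the edges $ry_i$, (C2) now gives
\[
v_i=v_1+O(\epsilon),\qquad v_1\cdot\xi_{ry_0}=O(\epsilon),\qquad v_1\cdot\xi_{ry_m}=O(\epsilon).
\]
Also $v_1\cdot e=0$. If the labels differ, it follows that $|v|\lesssim|Y|/H$.

If the labels agree, then $\zeta=\xi_{ry_0}=\xi_{ry_m}$. Put $U_i=w^{y_i}_{ry_i}\cdot t_{y_ir}$. The first identity in \eqref{eq:corner}, applied at $y_{i-1}$ and at $y_i$, gives
\[
U_{i-1}-U_i=3v_i\cdot t_{y_{i-1}y_i}+O(|Y|).
\]
The boundary conditions give $U_i=-v_1\cdot x_{y_i}+O(\epsilon)$ for $i=0$ and $i=m$. Summing over $i$, we obtain $2v_1\cdot t_{y_0y_m}=O(|Y|+\epsilon)$. Since $t_{y_0y_m},\zeta,e$ are independent, $|v|\lesssim|Y|$.

In both cases, $Y=0$ forces the whole solution to vanish. Moreover, on the new boundary edges,
\[
w^y\cdot\zeta=v_i\cdot\zeta-A_i^y(\zeta,x_y)=O(|Y|/H).
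\]
Suppose that nonzero solutions exist for arbitrarily large $H$. Normalize them by $|Y|=1$. A limit is then a nonzero solution on $C''$, which is a contradiction.
\end{proof}

A \emph{root} of $C$ is a triangle $\{1,2,3\}$ of one of the following types. All edges named in the list are boundary edges of $C$.
\begin{itemize}
\item[(a)] Edge 1 is tied, and vertex 1 is interior.
\item[(b)] Edges 2 and 3 are tied.
\item[(c)] Edge 2 is loose, and vertex 2 is interior.
\item[(d)] Edge 2 is loose, and edge 3 is tied.
\item[(e)] Edges 2 and 3 are loose.
\end{itemize}
The \emph{root equations} are (C4) on the named edges, together with $A_T^ye=0$ at the named interior vertex. The latter may be added by Lemma \ref{lem:interior}.

Cutting $C$ along its chords gives a tree of pieces. An end piece is either an ear, or the vertex opposite to each of its boundary edges is interior. Hence, unless $C$ is a single triangle, it has two roots with disjoint sets of named edges.

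Lemma \ref{lem:peel} can be applied repeatedly until only a given root is left. Indeed, if the current disc has chords, take a smallest part cut off by a chord and not containing the root, and choose a boundary vertex of that part off the chord. If it has no chord, choose any boundary vertex outside the root. The three final labels are all equal only if all labels of $C$ are equal.

Fix $\nu$ with $\nu\cdot e=1$. For roots of types (a)--(d), we restrict the parameters as follows:
\begin{equation}\label{eq:restrict}
\nu\cdot\xi_E=0\ \text{ on all boundary edges of }C,\qquad\nu\cdot t_{13}=0\ \text{ in types (c) and (d).}
\end{equation}
The independence conditions used in Lemma \ref{lem:peel} still hold generically.

\begin{lemma}\label{lem:root}
Generically, the basic equations and the root equations on $C$ have only the zero solution, with one exception. In types {\rm(a)} and {\rm(b)} with only one label, the solutions are $A=0$ and $v$ constant, orthogonal to $e$ and to the direction of that label.
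\end{lemma}
\begin{proof}
By Lemma \ref{lem:peel}, it suffices to treat the root alone. In the case with a nonzero solution, we add one generic linear condition on the vector $v$ of the root. The argument then shows that the solution space has dimension at most one, and the stated constants fill it.

In type (e), $v=0$, and \eqref{eq:tri2} applies. In the other types choose $b_2=0$. Then
\[
\Delta_1=\kappa_2b_1\eta_{32}\ne0,\qquad\Delta_3=\kappa_2b_1\eta_{12}\ne0 .
\]
In every type $\mu^2=0$, either by \eqref{eq:tie} or because vertex 2 is interior. So $\ell_2=0$. Once all $r_i$ vanish, \eqref{eq:tri} and \eqref{eq:tri2} give $A=0$. Note that $r_i=v\cdot\eta_i$, since $g=0$.

In types (c) and (d), $v\cdot t_{13}=0$ gives $r_i=\lambda\eta_{i2}$ for some $\lambda$. Thus $\lambda(\eta_{31}\eta_{12}+\eta_{13}\eta_{32})=0$. The bracket equals $-\eta_{12}^2$ when all directions coincide, so it is generically nonzero. Hence $v=0$.

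In type (a), $\mu^1=0$, so
\[
\eta_{23}r_3+\eta_{32}r_2=0,\qquad\eta_{31}r_1+\eta_{13}r_3=0 .
\]
If labels 1 and 3 agree, the second equation is $\eta_{12}r_1=0$. If labels 2 and 3 agree, the first is $\eta_{21}r_2=0$. If labels 1 and 2 agree, their difference is $(\eta_{32}-\eta_{31})r_1=0$. In each case all $r_i$ vanish, so $v=0$ unless all three labels agree. The case of three different labels follows by specialization.

In type (b), exchange vertices 2 and 3 if necessary, so that labels 1 and 3 differ unless all labels agree. On edge 2, \eqref{eq:tie} gives $\mu^1=\mu^3$. By \eqref{eq:tri2}, this means $\eta_{12}\eta_{23}r_3=\eta_{21}\eta_{32}r_1$. Together with $\ell_2=0$, we have a system for $(r_1,r_3)$ with determinant
\[
\pm(\eta_{12}\eta_{23}\eta_{31}+\eta_{13}\eta_{21}\eta_{32}).
\]
It is nonzero when all directions coincide. Hence $r_1=r_3=0$, and the claim follows.
\end{proof}

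\begin{proof}[Completion of the proof of Proposition \ref{prop:disc}]
Under \eqref{eq:restrict}, the constant $v=\nu$, $A=0$ satisfies (C1)--(C3) and the root equations. Subtracting $g$ times this solution from any solution gives a solution of the basic equations.

Suppose that $C$ has a root of type (a) or (b). If there are at least two labels, Lemma \ref{lem:root} shows that every solution is $v=g\nu$, $A=0$. A loose boundary edge $yy'$ gives $g\,\nu\cdot t_{yy'}=0$, so $g=0$. If there is one label, every solution is a constant orthogonal to its direction, and (C5) makes it vanish.

Suppose next that there is no such root, but one of type (c) or (d). Again every solution is $v=g\nu$, $A=0$. There is a second loose boundary edge. It belongs to a second root, or to $C$ itself if $C$ is a single triangle. This edge gives $g=0$.

Finally, suppose that all roots have type (e). Since $C$ is not exceptional, it has two ears of this type. Let $rpq$ be one of them, and choose $x_r=H\zeta$ with a new generic $\zeta$. As in Lemma \ref{lem:peel}, we may discard $A^r$, and \eqref{eq:small} holds. The two loose edges and the boundary condition at $p$ give
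\[
v\cdot t_{pq}=0,\qquad v\cdot\zeta=O(|v|/H),\qquad v\cdot\xi_{rp}=O(\epsilon).
\]
So $|v|\lesssim|Y|/H$, and in particular $|g|\lesssim|Y|/H$. A normalized limit as $H\to\infty$ therefore satisfies the basic equations on the rest of $C$, with a new label on $pq$. It also satisfies the root equations of the other ear. It vanishes by Lemma \ref{lem:root}, so there is no nonzero solution for large $H$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stage}}

Choose generic parameters for $(S_{j-1})$ and for all components. Let $e$ be the direction of the label $z$ in $(S_{j-1})$. After a linear change of coordinates, $e=(0,0,1)$. Put $x_z=He$ with $H$ large, and take a solution of $(S_j)$.

Let $X$ collect the unknowns $v_K$ and $A_K^y$, $y\ne z$, of the top elements. Let $Y$ collect the unknowns of the other live elements. In this proof, $\epsilon=(|X|+|Y|)/H$. All constants are independent of $H$.

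\paragraph{Step 1: the equations at $z$.}
Put $\Lambda=\operatorname{diag}(1,1,H)$, $\hat A_K=\Lambda A_K^z\Lambda$ and $G_K=Hv_K\cdot e$. Then
\[
\Lambda^{-1}t_{zy}=\hat x_y+O(1/H),\qquad\Lambda^{-1}\xi=\eta+O(1/H),
\]
where $\hat x_y$ is $x_y$ with its last coordinate replaced by $-1$, and $\eta$ is the horizontal part of $\xi$. Write $\hat A_Kt=\omega_K\times t$. By (S1)--(S3) for the vectors $\Lambda w^z_F$, the pair $(G,\omega)$ satisfies the equations of Lemma \ref{lem:vertical} with residual $O(|X|+|\hat A|/H)$. Hence
\begin{equation}\label{eq:step1}
|\hat A_K|+H\,|(v_K-v_{K'})\cdot e|\lesssim|X|
\end{equation}
for all $K,K'$ over the same component.

\paragraph{Step 2: the disc systems.}
We show that $X$ satisfies (C1)--(C5) up to $O(\epsilon)$. Equation (C1) follows from \eqref{eq:step1}, while (C2) and (C5) hold exactly. On the face $T$, $w_T^y=v_T+A_T^y(He-x_y)$. If $T$ is exposed, (S2) gives (C3) up to $O(\epsilon)$. If it is not, $w_T^y=O(|Y|)$ gives $A_T^ye=O(\epsilon)$.

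For (C4), let $E=yy'$, and go around $E$ using \eqref{eq:corner} and (S3). If $E$ is loose, the terms $D_F$ cancel, and we get (C4) exactly. If $E$ is tied, then it lies on $\partial\Omega$, or lies in a live element that is not a top element, or has odd valence. In each case, all $D_F$ around $E$ are $O(|X|+|Y|)$. Since
\[
D_{z\cup E}=H(w_E^y-w_E^{y'})\cdot e+O(|X|),
\]
we obtain (C4) up to $O(\epsilon)$.

\paragraph{Step 3: exceptional components.}
Around the edge $yz$, the face $\{y,z,y'\}$ of the top element $\{y,z,y',y''\}$ has
\begin{equation}\label{eq:Dz}
D=v_K\cdot t_{yz}+A_K^y(t_{yy'},t_{yy''})-A_K^z(t_{zy'},t_{zy''})=Hg+O(|X|),
\end{equation}
by \eqref{eq:step1}. So (S3) gives the following further equations, up to $O(\epsilon)$.

First, components with a common vertex have the same $g$, up to sign. Second, let $y$ belong to one exceptional component and to no other component. If $yz\subset\partial\Omega$, or the number of dead elements around $yz$ is odd, then $g=0$. If that number is even, the two values of \eqref{eq:Dz} agree, and
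\begin{equation}\label{eq:extra}
A_K^y(t_{yy'},t_{yy''})=\hat A_K(\hat x_{y'},\hat x_{y''}).
\end{equation}
The three labels of this triangle are different, since (H) excludes edges of valence three. The conditions $\hat A_K(\eta,\hat x_k)=-v_K\cdot\xi$ on its three edges, which hold up to $O(\epsilon)$, therefore determine $\hat A_K$. So the right side of \eqref{eq:extra} may be replaced by a linear function of $v_K$ that does not involve $\beta_T$.

We claim that the disc systems, with these further equations, have only the zero solution. Nonexceptional components vanish by Proposition \ref{prop:disc}. On an exceptional one, $v$ is orthogonal to the triangle, so $r_i=g\kappa_i$. By \eqref{eq:tri2}, it is enough to show that $g=0$.

This is clear if the component is linked to a nonexceptional one by a chain of common vertices. Otherwise, by Lemma \ref{lem:top}, it is so linked to an exceptional triangle with a vertex $y$ that lies in no other component. Only the case \eqref{eq:extra} remains. By \eqref{eq:tri2}, its left side is
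\[
\pm g\,\frac{\kappa_i\kappa_k(b_i+b_k)}{\kappa_ib_k\eta_{ki}-\kappa_kb_i\eta_{ik}},
\]
and this quotient is a nonconstant function of $\beta_T$. The right side is $g$ times a number independent of $\beta_T$. For generic $\beta_T$ we get $g=0$, which proves the claim.

\paragraph{Step 4: the limit.}
Steps 2 and 3 give $|X|\lesssim\epsilon$, and thus
\begin{equation}\label{eq:XY}
|X|\lesssim|Y|/H .
\end{equation}
Suppose that $(S_j)$ has nonzero solutions for arbitrarily large $H$. By \eqref{eq:step1} and \eqref{eq:XY}, we may normalize them by $|Y|=1$ and pass to a limit. We check that it solves $(S_{j-1})$.

On a newly exposed face $T$, we have $w_T^y\cdot e=v_T\cdot e-A_T^y(e,x_y)\to0$. Around an edge that does not contain $z$, the top elements contribute $D_F+D_{F'}\to0$ by \eqref{eq:corner}. This gives the relations for $D$ in (S3). A new run of exactly two dead elements consists of two top elements $K,K'$ with a common face. For this run, \eqref{eq:corner} and \eqref{eq:step1} give
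\[
U_F^a-U_{F'}^a=H(v_K-v_{K'})\cdot e+O(|X|)\to0 .
\]
All other equations are unchanged. The limit is thus a nonzero solution of $(S_{j-1})$, contrary to the induction hypothesis. This proves Proposition \ref{prop:stage} and Theorem \ref{thm:main}. \qed

\section{Uniform stability}\label{sec:uniform}

We now let $\{\Th\}$ be a shape-regular, quasi-uniform family satisfying (H). We write $\|\cdot\|$ and $\|\cdot\|_{-1}$ for the norms of $L^2(\Omega)$ and $H^{-1}(\Omega)$, and put
\[
|\tau|_J^2=\sum_{F\in\mathcal F_h}h\,\|[\tau]\|_{L^2(F)}^2 .
\]

We use the following result \cite{Kr}, \cite[Section 2]{GGL}. Split a tetrahedron into four at its barycentre. A conforming piecewise linear symmetric stress on it is uniquely determined by its mean value and by arbitrary linear tractions on the four outer faces. If its tractions and its divergence vanish, it is zero. By a dimension count, every piecewise constant load orthogonal to the rigid motions is therefore the divergence of such a stress with zero traction. The usual scaled bounds follow from the Piola transform.

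\begin{theorem}\label{thm:uniform}
Let $\theta,\delta>0$. For all small $h$, one can move the interior vertices of $\Th$ by at most $\delta h$, and then split at most $\theta\,\#\Th$ elements into four, so that the new mesh has the following properties.
\begin{itemize}
\item[\rm(i)] For each $q\in V_h$, there is $\mathcal Rq\in\Sigma_h^c$ with $\dv\mathcal Rq=q$ and $\|\mathcal Rq\|\lesssim\|q\|_{-1}$.
\item[\rm(ii)] For each $\tau\in\Sigma_h$, there is $\tau^c\in\Sigma_h^c$ with $\|\tau-\tau^c\|\lesssim|\tau|_J$.
\end{itemize}
The constants depend only on $\theta$, $\delta$, $\Omega$ and the regularity of the family. In particular, $\Sigma_h^c\times V_h$ satisfies the inf-sup condition uniformly in $h$.
\end{theorem}
\begin{proof}
We use a macro-element argument in the spirit of \cite{St}. We may assume that $\delta$ is small enough to preserve shape regularity.

Cut $\Omega$ into convex boxes $Q$ by a cubic grid of spacing $Rh$. Let $W_Q$ be the set of elements meeting $\partial Q$, and $G_Q$ the set of elements contained in the interior of $Q$. We shall split the elements of all the sets $W_Q$. Their proportion is $O(1/R+h)$, which is at most $\theta$ for a fixed large $R$ and small $h$. Each $W_Q$ is connected through faces and contains all outside face neighbours of $G_Q$. Different sets $G_Q$ have no common vertex, and none has a vertex on $\partial\Omega$.

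Consider \eqref{eq:map} on $G_Q$ alone. It is generically onto, by restriction from Theorem \ref{thm:main}. Multiply the divergences by the volumes and the jumps by the areas. Its matrix $\mathsf B$ is then polynomial in the vertex coordinates, and $p=\det\mathsf B\mathsf B^t$ is a nonzero polynomial.

After translation and scaling by $h^{-1}$, only finitely many polynomials $p$ occur, and the vertices stay in a bounded set. The maximum of $|p|$ over a ball of radius $\delta$ is a positive continuous function of the centre. So we can move the vertices of each $G_Q$, independently and by at most $\delta h$, to achieve $|p|\gtrsim1$. Then any load $q$ and jumps $\jmath$ on $G_Q$ are attained by a stress with
\begin{equation}\label{eq:local}
\|\tau\|_{L^2(G_Q)}\lesssim h\|q\|_{L^2(G_Q)}+\Big(\sum_Fh\|\jmath\|_{L^2(F)}^2\Big)^{1/2}.
\end{equation}

To prove (ii), remove the jumps inside each $G_Q$ by \eqref{eq:local}. Remove those inside each split element by equivalence of norms on a reference element. Each remaining jump lies on an outer face of a split element, and we remove it by changing the traction on that face. All corrections together are bounded by a multiple of $|\tau|_J$.

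To prove (i), let $\psi\in H_0^1(\Omega;\R^3)$ solve $\dv\varepsilon(\psi)=q$, and put $\rho=\varepsilon(\psi)$. By Korn's inequality and the $H^2$ regularity of the Lam\'e system on convex polyhedra \cite{MR},
\[
\|\rho\|\lesssim\|q\|_{-1},\qquad|\rho|_1\lesssim\|q\|.
\]
On each $G_Q$, choose $\tau$ conforming with $\dv\tau=q$, using \eqref{eq:local}. Extend it to the split elements. Keep its tractions on the faces of the sets $\partial G_Q$, and use the linear projection of $\rho n$ on the other outer faces. For a split element $K$ and a rigid motion $r$,
\[
\int_K(q-\dv\tau)\cdot r=\sum_Q\int_{\partial K\cap\partial G_Q}(\rho-\tau)n\cdot r .
\]

For fixed $Q$, these terms sum to zero over $K\in W_Q$, because $\rho-\tau$ is symmetric and divergence-free in $G_Q$. A linear traction on a face can have any resultant force and moment. So we can cancel these terms by changing the tractions on the faces of a spanning tree of $W_Q$. The remaining load on each split element is orthogonal to the rigid motions, and a stress with zero traction removes it.

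The sets $W_Q$ have bounded size and overlap. By scaling and the trace inequality, the resulting stress $\mathcal Rq$ satisfies
\[
\|\mathcal Rq\|\lesssim\|\rho\|+h|\rho|_1+h\|q\|\lesssim\|q\|_{-1}.
\]
The last step uses the inverse inequality $h\|q\|\lesssim\|q\|_{-1}$.
\end{proof}

\section{$L^2$ error estimate of stress}\label{sec:L2}

\begin{theorem}\label{thm:L2}
Let the solution of \eqref{eq:elas} satisfy $\sigma\in H^2(\Omega;\mathbb S)$. On the meshes of Theorem \ref{thm:uniform}, the conforming method and the mixed DG method satisfy
\begin{gather*}
\|\sigma-\sigma_h^c\|+\|\sigma-\sigma_h\|\lesssim h^2(|\sigma|_2+|u|_1),\\
\|u-u_h^c\|+\|u-u_h\|\lesssim h(|\sigma|_2+|u|_1).
\end{gather*}
\end{theorem}
\begin{proof}
Let $P_0$ be the $L^2$ projection onto $V_h$, and let $I\sigma$ be the Scott--Zhang interpolant \cite{SZ}. Put $\sigma^I=I\sigma+\mathcal R(P_0f-\dv I\sigma)$. Then $\dv\sigma^I=P_0f$, and
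\[
\|\sigma-\sigma^I\|\lesssim\|\sigma-I\sigma\|+\|f-P_0f\|_{-1}\lesssim h^2|\sigma|_2 .
\]
In the conforming method, $\mathcal A(\sigma-\sigma_h^c)$ is orthogonal to the divergence-free field $\sigma^I-\sigma_h^c$. This gives the bound for $\sigma_h^c$. Testing with $\mathcal R(P_0u-u_h^c)$ gives the bound for $u_h^c$.

For the DG method, \cite[Theorem 4.3]{WWX} with $k=0$ states that
\begin{equation}\label{eq:WWX}
h^{-1}|\sigma_h|_J+\|u-u_h\|\lesssim h(|\sigma|_2+|u|_1).
\end{equation}
Let $\tilde\sigma\in\Sigma_h^c$ be the approximation of $\sigma_h$ from Theorem \ref{thm:uniform}(ii). For $\psi\in H_0^1(\Omega;\R^3)$, we have $(P_0f,\psi)=b_h(\sigma_h,P_0\psi)$ and $b_h(\sigma_h,\psi)=-(\sigma_h,\varepsilon(\psi))$. Therefore
\begin{align*}
(P_0f-\dv\tilde\sigma,\psi)&=\sum_{F\in\mathcal F_h}\int_F[\sigma_h]\cdot(\psi-\{P_0\psi\})-(\sigma_h-\tilde\sigma,\varepsilon(\psi))\\
&\lesssim|\sigma_h|_J\,|\psi|_1 .
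\end{align*}
Thus $\sigma^\star=\tilde\sigma+\mathcal R(P_0f-\dv\tilde\sigma)$ is conforming, has divergence $P_0f$, and satisfies $\|\sigma_h-\sigma^\star\|\lesssim|\sigma_h|_J$.

We finish with the orthogonality argument of \cite[Section 5]{WWX}. Testing \eqref{eq:elas} and \eqref{eq:scheme} with the conforming, divergence-free field $\sigma^\star-\sigma^I$ gives $(\mathcal A(\sigma-\sigma_h),\sigma^\star-\sigma^I)=0$. Hence
\[
\|\sigma-\sigma_h\|\lesssim\|\sigma-\sigma^I\|+\|\sigma^\star-\sigma_h\|,
\]
and \eqref{eq:WWX} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that, for a large class of tetrahedral meshes, the spurious modes of the conforming linear--constant pair occur only for special positions of the vertices. The pair has asymptotically six stress unknowns per tetrahedron, against twenty-four per macro-element when every element is split. Splitting a small fraction of the elements is enough for uniform stability, and for second order stresses in both the conforming and the mixed DG method.

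Three questions remain open. We expect Theorem \ref{thm:main} to hold without (H), but our proof needs the vectors $\beta_T$ to be independent of the directions $\xi_E$. We do not know whether the splitting in Theorem \ref{thm:uniform} can be dropped entirely. Finally, our argument gives no useful bound on the constants in terms of $\theta$ and $\delta$, and we have not studied them numerically.

\begin{thebibliography}{99}
\bibitem{AAW} D. N. Arnold, G. Awanou, and R. Winther, Finite elements for symmetric tensors in three dimensions, Math. Comp. 77 (2008).
\bibitem{AW} D. N. Arnold and R. Winther, Mixed finite elements for elasticity, Numer. Math. 92 (2002).
\bibitem{Bi} L. J. Billera, Homology of smooth splines: generic triangulations and a conjecture of Strang, Trans. Amer. Math. Soc. 310 (1988).
\bibitem{CH} L. Chen and X. Huang, Hybridizable symmetric stress elements on the barycentric refinement in arbitrary dimensions, arXiv:2501.02691.
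\bibitem{GGL} J. Gopalakrishnan, J. Guzm\'an, and J. J. Lee, The Johnson--K\v r\'\i\v zek--Mercier elasticity element in higher dimensions, arXiv:2403.13189.
\bibitem{HHMX} Q. Hong, J. Hu, L. Ma, and J. Xu, New discontinuous Galerkin algorithms and analysis for linear elasticity with symmetric stress tensor, arXiv:2002.11664.
\bibitem{Hu} J. Hu, Finite element approximations of symmetric tensors on simplicial grids in $\R^n$: the higher order case, J. Comput. Math. 33 (2015).
\bibitem{HMS1} J. Hu, R. Ma, and Y. Sun, A new mixed finite element for the linear elasticity problem in 3D, arXiv:2303.05805.
\bibitem{HMS2} J. Hu, R. Ma, and Y. Sun, Lower order mixed elements for the linear elasticity problem in 2D and 3D, arXiv:2410.09517.
\bibitem{HZ} J. Hu and S. Zhang, A family of symmetric mixed finite elements for linear elasticity on tetrahedral grids, Sci. China Math. 58 (2015).
\bibitem{JM} C. Johnson and B. Mercier, Some equilibrium finite element methods for two-dimensional elasticity problems, Numer. Math. 30 (1978).
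\bibitem{Kr} M. K\v r\'\i\v zek, An equilibrium finite element method in three-dimensional elasticity, Apl. Mat. 27 (1982).
\bibitem{MA} E. A. W. Maunder and J. P. Moitinho de Almeida, Hybrid-equilibrium elements with control of spurious kinematic modes, Comput. Assist. Mech. Eng. Sci. 4 (1997).
\bibitem{MR} V. Maz'ya and J. Rossmann, Elliptic Equations in Polyhedral Domains, Amer. Math. Soc., 2010.
\bibitem{Po} P. Potu, A symmetric counterexample to Strang's conjecture for bivariate $C^1$ cubic splines on triangulations, arXiv:2610.08470.
\bibitem{SZ} L. R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp. 54 (1990).
\bibitem{St} R. Stenberg, Analysis of mixed finite element methods for the Stokes problem: a unified approach, Math. Comp. 42 (1984).
\bibitem{WWX} F. Wang, S. Wu, and J. Xu, A mixed discontinuous Galerkin method for linear elasticity with strongly imposed symmetry, arXiv:1902.08717.
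\bibitem{Wh} W. Whiteley, A matrix for splines, in Progress in Approximation Theory, Academic Press, 1991.
\end{thebibliography}

\end{document}
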